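\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\e}{\mathfrak e}
\newcommand{\n}{\mathfrak n}
\newcommand{\tS}{{\widetilde\Sigma}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tN}{\widetilde N}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\zero}{{\underline 0}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\relint}{relint}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Homological smoothness and a dimension count for tropical fans}
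\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini and Piquerez proved that homological smoothness of tropical fans is $\mathcal T$-stable, and hence that it holds for all quasilinear fans. Their proof goes through canonical compactifications, Chow rings, and the tropical Deligne resolution.

We give a short proof that uses none of these. Under a tropical modification, the dimension of the space of forms is superadditive, and the dimension of the space of top-dimensional cycles is subadditive. Since forms inject into cycles, both estimates are equalities when the fan and the divisor are homologically smooth, and the theorem follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of~\cite{AP24}, which extends tropical Poincar\'e duality from Bergman fans of matroids to quasilinear fans. As in that work, homology and cohomology have rational coefficients. Fans need not be simplicial, and weights may have either sign.

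\subsection{Tropical fans and homological smoothness}

Let $N$ be a lattice. A \emph{tropical fan} of dimension $d$ in $N_\R$ is a rational fan $\Sigma$ of pure dimension $d$ whose facets $\sigma$ carry non-zero integer weights $\omega(\sigma)$, subject to the \emph{balancing condition}
\[ \sum_{\sigma\supset\tau}\omega(\sigma)\,\n_{\sigma/\tau}\in N_\tau \qquad\text{for every cone $\tau$ of dimension $d-1$.} \]
Here $N_\tau$ is the lattice of integer points in the linear span of $\tau$, and $\n_{\sigma/\tau}\in N_\sigma$ represents the generator of $N_\sigma/N_\tau$ that points towards $\sigma$.

The weights determine a fundamental class, and hence cap product maps
\[ H^{p,q}(U)\longrightarrow H^{\BM}_{d-p,d-q}(U) \]
from tropical cohomology to tropical Borel--Moore homology, for every open subset $U$ of the support $|\Sigma|$. The fan is \emph{homologically smooth} when these maps are bijective for all $U$, $p$ and~$q$.

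\subsection{$\mathcal T$-stability of homological smoothness}

The result we prove is~\cite[Theorem~1.3]{AP24}.

\begin{thm}[Amini--Piquerez]\label{thm:main}
The class of homologically smooth tropical fans is $\mathcal T$-stable, and it contains all quasilinear fans.
\end{thm}

$\mathcal T$-stability, recalled in Section~\ref{sec:stability}, involves products, stellar subdivisions and assemblies, and tropical modifications. The difficulty lies in the last operation.

\begin{thm}\label{thm:modification}
Let $\tS$ be a tropical modification of a homologically smooth tropical fan $\Sigma$ along a divisor $\Delta$. Then $\tS$ is homologically smooth if and only if $\Delta$ is homologically smooth or empty.
\end{thm}

The ``if'' part is~\cite[Theorem~1.4]{AP24}. The converse is easy and comes out of the same proof.

\subsection{The dimension count}

For a tropical fan, let $\varphi$ be the total dimension of the space of tropical forms at the origin, and let $h$ be the total dimension of the space of top-dimensional Borel--Moore cycles. For \emph{every} tropical modification, we will see directly from the definitions that
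\begin{equation}\label{eq:intro}
\varphi^\Sigma+\varphi^\Delta\ \leq\ \varphi^{\tS}\ \leq\ h^{\tS}\ \leq\ h^\Sigma+h^\Delta,
\end{equation}
and likewise at the other cones of $\Sigma$. If $\Sigma$ and $\Delta$ are homologically smooth, the two ends agree, so there is equality throughout. The middle equality is Poincar\'e duality for $\tS$ in the top degree. The left one determines the coefficient spaces of $\tS$, and this gives the vanishing of its Borel--Moore homology in the other degrees.

\subsection{Related work}

Tropical homology is due to Itenberg, Katzarkov, Mikhalkin and Zharkov~\cite{IKMZ}, and tropical modifications to Mikhalkin~\cite{Mik06}. Poincar\'e duality for Bergman fans is proved by induction on modifications in~\cite{JSS19,JRS18,GS23}. Such an induction needs an exact sequence relating the coefficient spaces of $\tS$, $\Sigma$ and $\Delta$. For matroids, Zharkov's theorem~\cite{Zha13} identifies it with the deletion--restriction sequence of Orlik--Solomon algebras.

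For homologically smooth fans, this sequence is the local tropical modification formula of~\cite[Theorem~4.1]{AP24}; see~\cite{AP21} for an earlier version of that work. The formula is obtained there from the last terms of the tropical Deligne resolution, the comparison between Chow rings and the cohomology of canonical compactifications~\cite{AP-FY}, and the results of~\cite{AP23} on div-faithful fans and the Chow rings of their modifications. Here, \eqref{eq:intro} replaces all these ingredients. It also removes the need to compare the cap products of the three fans, and we do not use the $\mathcal T$-stability meta lemma of~\cite{AP23}. The Deligne resolution, which has other applications, is neither used nor reproved.

Three elements of our proof come from earlier work, and we include their proofs. The injectivity of the cap product, which is the middle inequality in~\eqref{eq:intro}, appears in~\cite{AP21,Aks23}; Aksnes already uses it in~\cite{Aks23} to test duality by dimensions. Proposition~\ref{prop:criterion} is a form of the usual local-to-global principle~\cite{JSS19,GS23,Aks23,AP24}. The complex $L$ of Section~\ref{sec:chains} turns out to be the acyclic mapping cone of~\cite[Section~5.1]{AP24}. What is new, to our knowledge, is the pair of outer inequalities in~\eqref{eq:intro}, used to obtain the coefficient formula and duality at the same time.

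\subsection{Organization of the paper}

Section~\ref{sec:prel} recalls the definitions and restates homological smoothness in terms of dimensions. Both theorems are proved in Section~\ref{sec:homology}. Section~\ref{sec:examples} illustrates the count on small fans.

\subsection{Basic notation}

We write $M$ for the dual of $N$, $\Sigma_q$ for the set of $q$-dimensional cones of $\Sigma$, and $\zero$ for the zero cone. For a vector space $V$, we denote by $V^\star$ its dual and by $\ext V$ its full exterior algebra. Contraction by $\alpha\in\ext M_\Q$ is written $\iota_\alpha\colon\ext N_\Q\to\ext N_\Q$, with the convention $\iota_{\alpha\wedge\beta}=\iota_\beta\circ\iota_\alpha$.

\section{Preliminaries}\label{sec:prel}

Throughout, $\Sigma$ is a tropical fan of dimension $d$.

\subsection{Local complexes}

Orient each cone $\sigma$ by a generator $\nu_\sigma$ of $\ext^{\dim\sigma}N_\sigma$. For a face $\tau$ of codimension one in $\sigma$, define a sign by $\n_{\sigma/\tau}\wedge\nu_\tau=\sign(\tau,\sigma)\,\nu_\sigma$. The \emph{coefficient space} at $\sigma$ is
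\[ \F^\Sigma(\sigma)\coloneqq\sum_{\eta\in\Sigma,\ \eta\supseteq\sigma}\ext N_{\eta,\Q}\ \subseteq\ \ext N_\Q. \]
It suffices to sum over facets $\eta$. The part of exterior degree $p$ is the usual multi-tangent space $\F^\Sigma_p(\sigma)$. The \emph{local complex} $C^\Sigma(\gamma)$ at a cone $\gamma$ is the cellular chain complex
\begin{equation}\label{eq:complex}
C^\Sigma_q(\gamma)\coloneqq\bigoplus_{\sigma\in\Sigma_q,\ \sigma\supseteq\gamma}\F^\Sigma(\sigma),
\qquad
(\partial a)_\tau\coloneqq\sum_{\sigma\in\Sigma_q,\ \sigma\supset\tau}\sign(\tau,\sigma)\,a_\sigma .
\end{equation}
It is the direct sum of its parts $C^\Sigma_{p,\bullet}(\gamma)$ of exterior degree $p$. We set
\[ \varphi^\Sigma(\gamma)\coloneqq\dim\F^\Sigma(\gamma)
\qquad\text{and}\qquad
h_q^\Sigma(\gamma)\coloneqq\dim H_q\bigl(C^\Sigma(\gamma)\bigr). \]

\begin{prop}[Forms inject into cycles]\label{prop:injective}
For every $\gamma\in\Sigma$, the map
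\begin{equation}\label{eq:cap}
\ext M_\Q\longrightarrow C_d^\Sigma(\gamma),\qquad
\alpha\longmapsto\bigl(\omega(\sigma)\,\iota_\alpha\nu_\sigma\bigr)_\sigma,
\end{equation}
induces an injection $\F^\Sigma(\gamma)^\star\hookrightarrow H_d(C^\Sigma(\gamma))$. In particular, $\varphi^\Sigma(\gamma)\leq h_d^\Sigma(\gamma)$.
\end{prop}

\begin{proof}
The boundary of the image of $\alpha$ has coefficient $\iota_\alpha\bigl(\sum_{\sigma\supset\tau}\omega(\sigma)\,\n_{\sigma/\tau}\wedge\nu_\tau\bigr)$ at $\tau$, which is zero by balancing. Moreover, $\iota_\alpha\nu_\sigma=0$ if and only if $\alpha$ annihilates $\ext N_{\sigma,\Q}$. As the weights are non-zero, the kernel of~\eqref{eq:cap} is the annihilator of $\F^\Sigma(\gamma)$.
\end{proof}

\subsection{Tropical homology and the local criterion}

We recall the definitions for open subsets $U$ of $X=|\Sigma|$, following~\cite{GS23}. The sheaf $\Omega^p$ of tropical $p$-forms is the quotient of the constant sheaf $\ext^pM_\Q$ by the germs that vanish on all nearby facets. It depends only on $X$, and it is constant with value $\F_p^\Sigma(\sigma)^\star$ on the relative interior of $\sigma$. Writing $\mathcal D$ for the Verdier dual, one has
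\[ H^{p,q}(U)=H^q(U,\Omega^p),\qquad
H^{\BM}_{p,q}(U)=\mathbb H^{-q}(U,\mathcal D\Omega^p)=H^q_c(U,\Omega^p)^\star. \]
The fundamental class is a morphism from $\Omega^d[d]$ to the dualizing complex of $X$. Together with the wedge product, it gives morphisms $c_p\colon\Omega^p[d]\to\mathcal D\Omega^{d-p}$ in the derived category. The cap product on $U$ is the map induced by $c_p$ on hypercohomology. Inside a facet $\sigma$ it is, up to sign, $\alpha\mapsto\omega(\sigma)\,\iota_\alpha\nu_\sigma$.

\begin{prop}\label{prop:criterion}
The fan $\Sigma$ is homologically smooth if and only if every cone $\gamma\in\Sigma$ satisfies
\begin{equation}\label{eq:criterion}
h_d^\Sigma(\gamma)=\varphi^\Sigma(\gamma)\qquad\text{and}\qquad h_q^\Sigma(\gamma)=0\quad\text{for } q\neq d.
\end{equation}
\end{prop}

\begin{proof}
Let $x\in\relint\gamma$, let $B$ be an open ball centered at $x$ that meets only cones containing $\gamma$, and put $U=X\cap B$. Such sets form a basis of neighborhoods of $x$. The set $U$ is the disjoint union of the convex cells $B\cap\relint\sigma$, for $\sigma\supseteq\gamma$, and an open radius of $B$ that meets $X$ lies in a single cell.

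If a sheaf on an open ball is constant on each open radius, then its cohomology is its stalk at the center, placed in degree zero~\cite[Proposition~3.7.5]{KS90}. Hence $H^{p,0}(U)=\F_p^\Sigma(\gamma)^\star$ and $H^{p,q}(U)=0$ for $q\neq0$. Next, an open $q$-cell has compactly supported cohomology only in degree $q$. The filtration of $U$ by skeleta therefore computes $H_c^\bullet(U,\Omega^p)$ by the cellular complex dual to $C^\Sigma_{p,\bullet}(\gamma)$, so that $H^{\BM}_{p,q}(U)=H_q(C^\Sigma_{p,\bullet}(\gamma))$. Restricting to the $d$-cells shows that the cap product on $H^{p,0}(U)$ is, up to sign, the injection of Proposition~\ref{prop:injective}. Thus the cap product maps on $U$ are all bijective if and only if~\eqref{eq:criterion} holds at $\gamma$.

This proves that the condition is necessary. If it holds at every cone, then each $c_p$ is a quasi-isomorphism on all stalks. It is thus an isomorphism in the derived category, and induces isomorphisms on the hypercohomology of every open set.
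\end{proof}

From here on, only finite-dimensional linear algebra is needed.

\subsection{Tropical modification}

Let $f\colon|\Sigma|\to\R$ be a function that agrees on each cone $\sigma$ with some $f_\sigma\in M$. For $\tau\in\Sigma_{d-1}$, put
\[ \ord_\tau(f)\coloneqq f_\tau\Bigl(\sum_{\sigma\supset\tau}\omega(\sigma)\,\n_{\sigma/\tau}\Bigr)-\sum_{\sigma\supset\tau}\omega(\sigma)\,f_\sigma(\n_{\sigma/\tau}). \]
The \emph{divisor} $\Delta$ of $f$ consists of the cones $\tau$ with $\ord_\tau(f)\neq0$, weighted by these orders, and of their faces. It may be empty.

Let $\tN=N\oplus\Z\e$. The \emph{tropical modification} of $\Sigma$ along $\Delta$, with respect to $f$, is the fan $\tS$ in $\tN_\R$ formed by the \emph{graph cones} and the \emph{vertical cones}
\[ \sigma_o\coloneqq\{x+f(x)\e\mid x\in\sigma\}\quad(\sigma\in\Sigma),
\qquad
\delta_\uparrow\coloneqq\delta_o+\R_{\geq0}\,\e\quad(\delta\in\Delta). \]
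Its facets inherit their weights from $\Sigma$ and $\Delta$. Both $\Delta$ and $\tS$ are balanced, of dimensions $d-1$ and $d$ respectively~\cite[Section~3]{AR10}.

\subsection{$\mathcal T$-stability}\label{sec:stability}

Following~\cite{AP23,AP24}, a class $\mathcal S$ of tropical fans is \emph{$\mathcal T$-stable} if it has the three properties below.
\begin{itemize}
\item The product of two members of $\mathcal S$ is in $\mathcal S$.
\item A tropical modification of a member of $\mathcal S$, along a divisor that is empty or in $\mathcal S$, is in~$\mathcal S$.
\item If $\Sigma'$ is a stellar subdivision of $\Sigma$, with the induced weights, at a cone whose star fan is in $\mathcal S$, then $\Sigma\in\mathcal S$ if and only if $\Sigma'\in\mathcal S$.
\end{itemize}
The \emph{quasilinear} fans form the smallest $\mathcal T$-stable class that contains the point, with any non-zero weight, and the complete fan in $\R$, with weight one.

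\section{Homology of tropical modifications}\label{sec:homology}

Let $\tS$ be a tropical modification of $\Sigma$ along $\Delta$. No smoothness is assumed in Sections~\ref{sec:coefficients} and~\ref{sec:chains}. For $\gamma\in\Sigma\smallsetminus\Delta$, we set $\F^\Delta(\gamma)=0$ and $C^\Delta(\gamma)=0$, so that $\varphi^\Delta(\gamma)=h_q^\Delta(\gamma)=0$. We denote by
\[ \pi\colon\ext\tN_\Q=\ext N_\Q\oplus\bigl(\e\wedge\ext N_\Q\bigr)\longrightarrow\ext N_\Q \]
the first projection. It is the algebra morphism induced by $\tN\to N$.

\subsection{Coefficient spaces}\label{sec:coefficients}

The cones containing $\delta_\uparrow$ are the $\eta_\uparrow$ with $\delta\subseteq\eta\in\Delta$, and the lattice of $\eta_\uparrow$ is $N_\eta\oplus\Z\e$. Therefore
\begin{equation}\label{eq:vertical}
\F^{\tS}(\delta_\uparrow)=\F^\Delta(\delta)\oplus\bigl(\e\wedge\F^\Delta(\delta)\bigr).
\end{equation}
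For $\gamma\in\Sigma$, put $R(\gamma)\coloneqq\F^{\tS}(\gamma_o)\cap\ker\pi$.

\begin{prop}[Superadditivity of forms]\label{prop:forms}
For every $\gamma\in\Sigma$, we have $\pi\bigl(\F^{\tS}(\gamma_o)\bigr)=\F^\Sigma(\gamma)$ and
\[ \varphi^\Sigma(\gamma)+\varphi^\Delta(\gamma)\leq\varphi^{\tS}(\gamma_o), \]
with equality if and only if $R(\gamma)=\e\wedge\F^\Delta(\gamma)$.
\end{prop}

\begin{proof}
The cones containing $\gamma_o$ are the $\eta_o$ with $\gamma\subseteq\eta\in\Sigma$ and the $\eta_\uparrow$ with $\gamma\subseteq\eta\in\Delta$. Each of them projects onto $\eta$, which gives the first assertion. Hence $\varphi^{\tS}(\gamma_o)=\varphi^\Sigma(\gamma)+\dim R(\gamma)$. The space $R(\gamma)$ contains $\e\wedge\F^\Delta(\gamma)$: this is trivial if $\gamma\notin\Delta$, and follows from~\eqref{eq:vertical} and $\gamma_o\subset\gamma_\uparrow$ otherwise. This subspace has dimension $\varphi^\Delta(\gamma)$.
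\end{proof}

\subsection{Chains}\label{sec:chains}

Orient $\sigma_o$ so that $\pi\nu_{\sigma_o}=\nu_\sigma$, and orient $\delta_\uparrow$ by $\e\wedge\nu_\delta$. Then
\[ \sign(\tau_o,\sigma_o)=\sign(\tau,\sigma),\qquad
\sign(\delta_o,\delta_\uparrow)=1,\qquad
\sign(\tau_\uparrow,\delta_\uparrow)=-\sign(\tau,\delta). \]
Fix $\gamma\in\Sigma$ and let $\tC=C^{\tS}(\gamma_o)$. We write a chain in $\tC_q$ as a pair $(a,b)$, where $a_\sigma$ is the coefficient of $\sigma_o$ and $b_\delta$ is that of $\delta_\uparrow$. Here $\sigma\in\Sigma_q$ and $\delta\in\Delta_{q-1}$ contain $\gamma$, and we extend $b$ by zero outside $\Delta$. The differential is
\begin{equation}\label{eq:differential}
\partial(a,b)=(\partial a+b,\,-\partial b),
\end{equation}
where $\partial$ on the right is given by the formula in~\eqref{eq:complex}, and so commutes with $\pi$. It follows that
\[ K\coloneqq\{(a,b)\mid\pi b=0\}\qquad\text{and}\qquad L\coloneqq\{(a,b)\mid\pi a=0,\ \pi b=0\} \]
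are subcomplexes of $\tC$. By~\eqref{eq:vertical}, $L$ consists of the pairs with $a_\sigma\in R(\sigma)$ and $b_\delta\in\e\wedge\F^\Delta(\delta)$.

\begin{prop}[Subadditivity of cycles]\label{prop:cycles}
For every $\gamma\in\Sigma$, we have
\begin{equation}\label{eq:subadditive}
H_q(L)=0\qquad\text{and}\qquad h_q^{\tS}(\gamma_o)\leq h_q^\Sigma(\gamma)+h_{q-1}^\Delta(\gamma)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $q=d$;
\item $q$ is arbitrary, and $R(\sigma)=\e\wedge\F^\Delta(\sigma)$ for all $\sigma\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
By~\eqref{eq:vertical} and~\eqref{eq:differential}, the map $(a,b)\mapsto\pi b$ identifies $\tC/K$ with $C^\Delta(\gamma)$ shifted by one. By Proposition~\ref{prop:forms} and~\eqref{eq:differential}, the map $(a,b)\mapsto\pi a$ identifies $K/L$ with $C^\Sigma(\gamma)$. The long exact sequences of homology give
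\[ h_q^{\tS}(\gamma_o)\leq\dim H_q(L)+h_q^\Sigma(\gamma)+h_{q-1}^\Delta(\gamma), \]
so it is enough to show that $H_q(L)=0$. By~\eqref{eq:differential}, a $q$-cycle of $L$ has the form $(a,-\partial a)$, with $a_\sigma\in R(\sigma)$.

In case (1), each $\sigma$ is a facet, and $\pi$ maps $\F^{\tS}(\sigma_o)=\ext\tN_{\sigma_o,\Q}$ isomorphically onto $\ext N_{\sigma,\Q}$. Thus $R(\sigma)=0$, and the cycle is zero.

In case (2), we have $a_\sigma\in\e\wedge\F^\Delta(\sigma)$, and in particular $a_\sigma=0$ for $\sigma\notin\Delta$. Thus $(0,a)$ is a chain in $L_{q+1}$, and its boundary is $(a,-\partial a)$.
\end{proof}

\subsection{$\mathcal T$-stability of homological smoothness}

\begin{proof}[Proof of Theorem~\ref{thm:modification}]
We use Proposition~\ref{prop:criterion}. Consider first a vertical cone $\delta_\uparrow$. By~\eqref{eq:vertical}, its local complex is the sum of two copies of $C^\Delta(\delta)$, shifted by one. Hence
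\[ \varphi^{\tS}(\delta_\uparrow)=2\varphi^\Delta(\delta)\qquad\text{and}\qquad h_q^{\tS}(\delta_\uparrow)=2h_{q-1}^\Delta(\delta). \]
So $\tS$ satisfies~\eqref{eq:criterion} at all vertical cones if and only if $\Delta$ is homologically smooth or empty. Assume that this is the case. It remains to check~\eqref{eq:criterion} at the graph cones.

For every $\gamma\in\Sigma$, Propositions~\ref{prop:forms}, \ref{prop:injective} and~\ref{prop:cycles}(1) give, in this order,
\begin{equation}\label{eq:count}
\varphi^\Sigma(\gamma)+\varphi^\Delta(\gamma)\ \leq\ \varphi^{\tS}(\gamma_o)\ \leq\ h_d^{\tS}(\gamma_o)\ \leq\ h_d^\Sigma(\gamma)+h_{d-1}^\Delta(\gamma).
\end{equation}
By the hypotheses on $\Sigma$ and $\Delta$, the two ends are equal. All three inequalities are therefore equalities. The middle one is the first half of~\eqref{eq:criterion} at $\gamma_o$. The left one says that $R(\gamma)=\e\wedge\F^\Delta(\gamma)$. Since this holds for every $\gamma$, Proposition~\ref{prop:cycles}(2) applies, and yields
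\[ h_q^{\tS}(\gamma_o)\leq h_q^\Sigma(\gamma)+h_{q-1}^\Delta(\gamma)=0\qquad\text{for } q\neq d. \]
This is the second half of~\eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Tropical modifications are covered by Theorem~\ref{thm:modification}. A subdivision leaves the support, the sheaves $\Omega^p$ and the fundamental class unchanged. Hence a fan is homologically smooth if and only if a given subdivision of it is.

Consider a product $\Sigma\times\Sigma'$. The isomorphism $\ext(N\oplus N')_\Q\simeq\ext N_\Q\otimes\ext N'_\Q$ identifies the coefficient space at $\sigma\times\sigma'$ with $\F^\Sigma(\sigma)\otimes\F^{\Sigma'}(\sigma')$. With the orientations $\nu_\sigma\wedge\nu_{\sigma'}$, it identifies the local complex at $\gamma\times\gamma'$ with $C^\Sigma(\gamma)\otimes C^{\Sigma'}(\gamma')$. By the K\"unneth formula for complexes of vector spaces,
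\[ \varphi^{\Sigma\times\Sigma'}(\gamma\times\gamma')=\varphi^\Sigma(\gamma)\,\varphi^{\Sigma'}(\gamma'),
\qquad
h_q^{\Sigma\times\Sigma'}(\gamma\times\gamma')=\sum_{i+j=q}h_i^\Sigma(\gamma)\,h_j^{\Sigma'}(\gamma'). \]
So~\eqref{eq:criterion} passes to products. This proves $\mathcal T$-stability.

For the last assertion, we check the point and the line. Condition~\eqref{eq:criterion} always holds at a facet, which leaves only the origin of the line. There $\varphi=2$, and the local complex is a surjection $\Q^4\to\Q^2$, so that $h_1=2$ and $h_0=0$.
\end{proof}

\subsection{The case of general divisors}

The proof of the theorems is complete. In~\cite[Theorems~4.1 and~5.1(1)]{AP24}, the coefficient spaces and the Borel--Moore homology of $\tS$ are also computed when only $\Sigma$ is homologically smooth. A variant of the count recovers this, using only the first half of~\eqref{eq:criterion}.

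\begin{prop}\label{prop:general}
Let $\Delta$ be arbitrary. If $h_d^\Sigma(\gamma)=\varphi^\Sigma(\gamma)$, then the sequence
\[ 0\longrightarrow\F^\Delta_{p-1}(\gamma)\xrightarrow{\ \e\wedge\ }\F_p^{\tS}(\gamma_o)\xrightarrow{\ \pi\ }\F_p^\Sigma(\gamma)\longrightarrow0 \]
is exact for all $p$. If the equality holds for all $\gamma\in\Sigma$, then $H^{\BM}_{p,q}(\tS)$ is isomorphic to the relative group $H^{\BM}_{p,q}(\Sigma,\Delta)\coloneqq H_q\bigl(C^\Sigma_{p,\bullet}(\zero)/C^\Delta_{p,\bullet}(\zero)\bigr)$.
\end{prop}

\begin{proof}
Let $Z\subseteq\tC_d$ be the image of~\eqref{eq:cap} for $\tS$ at $\gamma_o$. It consists of cycles and has dimension $\varphi^{\tS}(\gamma_o)$. Let $t$ be the linear form with $t(\e)=1$ and $t|_N=0$. Any form on $\tN_\Q$ can be written as $\alpha+t\wedge\beta$ with $\alpha,\beta\in\ext M_\Q$, and
\[ \pi\bigl(\iota_{\alpha+t\wedge\beta}(\e\wedge\nu_\delta)\bigr)=\iota_\beta\nu_\delta. \]
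By Proposition~\ref{prop:injective} for $\Delta$, the image of $Z$ in $\tC/K$ thus has dimension $\varphi^\Delta(\gamma)$. The kernel $Z\cap K$ lies in $H_d(K)$, which injects into $H_d(K/L)$ because $H_d(L)=0$. Hence
\[ \varphi^{\tS}(\gamma_o)\leq h_d^\Sigma(\gamma)+\varphi^\Delta(\gamma)=\varphi^\Sigma(\gamma)+\varphi^\Delta(\gamma), \]
and the equality case of Proposition~\ref{prop:forms} gives the exact sequence.

For the second assertion, take $\gamma=\zero$. The complex $L$ is acyclic by Proposition~\ref{prop:cycles}(2). By~\eqref{eq:differential}, $\pi$ identifies $\tC/L$ with the mapping cone of the inclusion $C^\Delta(\zero)\hookrightarrow C^\Sigma(\zero)$, which is quasi-isomorphic to the cokernel. All these maps preserve the exterior degree.
\end{proof}

\section{Examples}\label{sec:examples}

All the numbers below are computed at the origin.

\begin{example}[The tropical line]
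Let $\Sigma$ be the complete fan in $\R$ and $f=\min(0,x)$. Then $\Delta$ is a point, and $\tS$ has rays $(1,0)$, $(-1,-1)$ and $(0,1)$. Its local complex is a surjection $\Q^6\to\Q^3$, and~\eqref{eq:count} reads $2+1=3=3=2+1$.
\end{example}

\begin{example}[The cross]
This modification is taken from~\cite[Section~6.2]{AP24}. Let $\Sigma$ be the union of the two coordinate axes in $\R^2$, with weight one. Its local complex is a surjection $\Q^8\to\Q^3$. So $\varphi^\Sigma=3$ and $h_1^\Sigma=5$, and $\Sigma$ is not homologically smooth. The function $f=\max(0,x)-\max(0,y)$ has empty divisor, and the four rays of $\tS$ span $\R^3$. Now~\eqref{eq:count} reads $3<4=4<5$. Both outer inequalities can therefore be strict when $\Sigma$ is not homologically smooth.
\end{example}

\end{document}
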